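# Thin manifolds with boundary under optimal lower Ricci bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study manifolds with boundary whose inradius $r$ tends to zero and whose boundaries have Ricci curvature at least $K$. We allow the interior Ricci curvature to be as negative as $-o(r^{-2})$, and the second fundamental form as negative as $-o(r^{-1})$. Every limit is then the quotient of the limit of the boundaries by a measure-preserving isometric involution. With the limit of the boundary volumes, it is an $\mathrm{RCD}(K,n-1)$ space, whether or not the boundaries collapse. Both rates are optimal. We also prove that a manifold with normalized inradius at most $10^{-5}/n$ has at most two boundary components. The order $1/n$ is optimal, and for $n\ge 20$ no such statement holds without a Ricci bound on the boundary.

## 1. Introduction

Throughout, $M$ is a complete connected Riemannian $n$-manifold, $n\ge3$, with nonempty boundary $\Sigma$. We write $d_M$ for its length metric and $d_\Sigma$ for the intrinsic distance of $\Sigma$, which is infinite between components. The volume measure of $\Sigma$ is $\sigma$, and the inradius is $r=\sup_M d_M(\cdot,\Sigma)$. The second fundamental form $\mathrm{II}$ is positive for a Euclidean ball.

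For $\Lambda>0$, let $\mathcal M(n,\Lambda)$ be the class of such manifolds with
$$\mathrm{Ric}_M\ge-(n-1)\Lambda^2,\qquad \mathrm{Ric}_\Sigma\ge-(n-2)\Lambda^2,\qquad \mathrm{II}\ge-\Lambda .$$
If $f$ is an isometric involution of $(C,d)$, possibly the identity, then $C/f$ carries the distance
$$d_f(p,q)=\min\{d(p,q),d(fp,q)\}.$$

### Previous results

Under two-sided bounds on sectional curvature and on $\mathrm{II}$, Alexander and Bishop [AB], following Gromov, showed that a sufficiently thin manifold is an interval bundle. Their threshold is independent of the dimension. Yamaguchi and Zhang [YZ] treated a lower sectional curvature bound, using Wong's extension procedure [W].

The best results I know for Ricci curvature are those of Huang and Yamaguchi [HY, Theorems 1.3, 1.4, 1.7, 1.11, 1.12]. They assume *fixed* bounds $\mathrm{Ric}_{M_i}\ge H$, $\mathrm{Ric}_{\Sigma_i}\ge K$ and $\mathrm{II}\ge-\lambda$, together with $r_i\to0$. They prove:

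* The limit $X$ of $M_i$ is the quotient of the limit of $\Sigma_i$ by an isometric involution.
* If the boundaries do not collapse, then $(X,\mathcal H^{n-1})$ is $\mathrm{RCD}(K,n-1)$.
* There are at most two boundary components when the inradius is below an ineffective constant $\epsilon(n,H,K,\lambda)$.

They leave open whether $X$ carries an RCD measure in general [HY, Remark 1.9]. The existence of *some* such measure can be deduced from their theorem by changing the measure as in Santos-Rodríguez [S] and applying [GKMS]. That argument says nothing about the actual limit measure.

### New results

**Theorem 1.** Suppose that $r_i\to0$ and
$$\mathrm{Ric}_{\Sigma_i}\ge K,\qquad \mathrm{Ric}_{M_i}\ge-o(r_i^{-2}),\qquad \mathrm{II}_{\Sigma_i}\ge-o(r_i^{-1}).\tag{1}$$
Choose $o_i\in\Sigma_i$, and let $\bar\sigma_i$ be the boundary volume, normalized to give mass one to the intrinsic unit ball at $o_i$. Along a subsequence the following hold.

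1. The spaces $(\Sigma_i,d_{\Sigma_i},\bar\sigma_i)$, based at $o_i$ and if necessary at a second point, converge to a space $(C,d,\mathfrak m)$ with at most two components. If $\operatorname{diam}M_i$ is bounded, $C$ is the limit of the whole boundaries.
2. There is an isometric involution $f$ of $C$ with $f_\#\mathfrak m=\mathfrak m$ such that $(M_i,d_{M_i},\bar\sigma_i,o_i)$ converges to $X=C/f$, equipped with the push-forward $\mathfrak m_X$ of $\mathfrak m$.
3. $(X,d_f,\mathfrak m_X)$ is an $\mathrm{RCD}(K,n-1)$ space. If the boundaries do not collapse at $o_i$, then $\mathfrak m_X$ is a constant multiple of $\mathcal H^{n-1}$.

Convergence is in the pointed measured Gromov–Hausdorff sense, and a point counts as an RCD space.

Measure invariance is new even under the hypotheses of [HY]. It contradicts [HY, Example 5.4]. However, the warping function in that example is a nonconstant function of the longitude on a hemisphere. It is discontinuous at the pole, so it does not define a Riemannian metric.

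Theorem 1 follows from a scale-invariant statement about a single manifold, in which the additive distance errors are of order $r$.

**Theorem 2.** For $n\ge3$ and $0<\varepsilon<1$ there is $L=L(n,\varepsilon)$ with the following property. Let $M\in\mathcal M(n,\Lambda)$ satisfy $\Lambda r\le L^{-2}$, and put $s=Lr$. Then there is a map $F:\Sigma\to\Sigma$ such that, for all $p,q\in\Sigma$ and all Borel sets $E\subset\Sigma$:

* (a) $d_M(p,Fp)\le s$ and $d_\Sigma(p,F^2p)\le s$;
* (b) $d_\Sigma(Fp,Fq)\le(1+\varepsilon)d_\Sigma(p,q)+s$;
* (c) $\min\{d_\Sigma(p,q),d_\Sigma(Fp,q)\}\le(1+\varepsilon)d_M(p,q)+s$;
* (d) $\sigma(E)\le\sigma\{q:d_\Sigma(q,F(E))<s\}+\varepsilon\,\sigma\{q:d_M(q,E)<s\}$.

**Theorem 3.** If $M\in\mathcal M(n,\Lambda)$ and $\Lambda r\le10^{-5}/n$, then $\Sigma$ has at most two components.

**Theorem 4 (sharpness).**

* (a) Theorem 1 fails if either $o(r_i^{-2})$ or $o(r_i^{-1})$ in (1) is replaced by $c\,r_i^{-2}$, respectively $c\,r_i^{-1}$, for any fixed $c>0$. The limit then need not carry any $\mathrm{RCD}(K',N)$ measure with $N<\infty$.
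* (b) There is an absolute constant $c_0$ such that, for every $n\ge 3$, some compact $M\in\mathcal M(n,1)$ has three boundary components and $r\le c_0/n$.
* (c) For all $n\ge20$, $k\ge3$ and $\zeta>0$ there is a compact $M^n$ with $\mathrm{Ric}_M\ge-1$, $|\mathrm{II}|\le1$, $\operatorname{diam}M<\zeta$, and $k$ boundary components.

By (b), there is no dimension-independent threshold of the kind found in [AB]. By (c), the bound on $\mathrm{Ric}_\Sigma$ cannot be removed from Theorem 3 when $n\ge20$. I do not decide this for $3\le n<20$.

### Results used

Besides classical comparison geometry, we use the following facts. Geodesics are always minimizing.

* **(F1)** $\mathrm{RCD}(K,N)$ spaces, $N<\infty$, are proper and geodesic and satisfy the Bishop–Gromov inequality. With normalized measures they form a compact class under pointed measured convergence [GMS].
* **(F2)** Their geodesics do not branch [D].
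* **(F3)** Let $(Y,\nu)$ be $\mathrm{RCD}(0,n)$, let $y\in Y$, and let $0<\nu(E)<\infty$. There is a probability measure on geodesics $\gamma:[0,1]\to Y$ from $y$ to $E$ under which the law of $\gamma(\theta)$ is at most $\theta^{-n}\nu/\nu(E)$ for each $0<\theta\le1$. This is the measure contraction property [R].
* **(F4)** The quotient of an $\mathrm{RCD}(K,N)$ space by a finite group of measure-preserving isometries is $\mathrm{RCD}(K,N)$ [GKMS]. See [CM, Li] for the equivalence of $\mathrm{RCD}^*$ and $\mathrm{RCD}$.
* **(F5)** The fixed set of a nontrivial isometry of such a space is null [GS]. The limit measure of a noncollapsed Ricci limit is a multiple of the Hausdorff measure [CC].

## 2. The extension

Let $M\in\mathcal M(n,\Lambda)$. Following Wong [W], form
$$N=M\cup(\Sigma\times[0,\infty)),$$
where the cylinder has the metric
$$dt^2+\phi(t)^2g_\Sigma,\qquad \phi(t)=\tfrac13(2+e^{-4\Lambda t}).$$
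The resulting metric $g$ is complete and locally Lipschitz. We have
$$\tfrac23\le\phi\le1,\qquad 0\le-\phi'/\phi\le\tfrac43\Lambda,\qquad \phi''/\phi\le\tfrac{16}3\Lambda^2 .$$
The warped product formulas therefore give $\mathrm{Ric}_g\ge-6(n-1)\Lambda^2$ off $\Sigma$.

The next lemma is Perelman's gluing theorem [P]. We include a proof because $\Sigma$ may be noncompact.

**Lemma 5.** For every $\zeta>0$ there is a smooth metric $g'$ on $N$ with $(1+\zeta)^{-1}g\le g'\le(1+\zeta)g$ and $\mathrm{Ric}_{g'}\ge-9(n-1)\Lambda^2$.

*Proof.* Use Fermi coordinates $(x,t)$ near $\Sigma$, with $t\le0$ in $M$. Extend the metrics of the two sides smoothly across $t=0$, keeping the form $g^\pm=dt^2+g_t^\pm$. Then $g^+=g^-+tS$ for a smooth tangential tensor $S$, and $g=g^-+t_+S$. Moreover
$$S|_{t=0}=-\tfrac83\Lambda g_\Sigma-2\,\mathrm{II}<0 .$$

Fix a smooth function $\beta$ with $\beta(u)=u_+$ for $|u|\ge1$ and $\beta''>0$ on $(-1,1)$. For a small smooth positive function $e(x)$, put
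$$u=t/e,\qquad w=e\beta(u),\qquad g'=g^-+wS .$$
This changes $g$ only where $|u|\le1$. There
$$w=o(1),\qquad dw=\beta'dt+o(1),\qquad \partial^2w=e^{-1}\beta''(dt-u\,de)^2+o(1).$$
Here $o(1)$ tends to zero with the 2-jet of $e$ at $x$, locally uniformly in $x$ and uniformly in $u$.

The Ricci tensor is linear in second derivatives and quadratic in first derivatives of the metric. Hence
$$\mathrm{Ric}_{g'}=e^{-1}\beta''\,(P+o(1))+(1-\beta')\mathrm{Ric}_{g^-}+\beta'\,\mathrm{Ric}_{g^+}+\beta'(1-\beta')Q+o(1).$$
The tensors on the right are evaluated at $(x,0)$. The tensor $Q$ is continuous and independent of $e$, and $P=-\frac12(S+(\operatorname{tr}S)dt^2)$ is positive definite.

Where $\beta'(1-\beta')|Q|\le\Lambda^2$, the required bound follows once the error terms are small. Elsewhere $\beta''$ has a positive lower bound, locally in $x$, so the first term dominates when $e$ is small.

It thus suffices that the 2-jet of $e$ be smaller than a certain positive continuous function on $\Sigma$. Take $e=\sum c_j\chi_j$, where $\{\chi_j\}$ is a locally finite partition of unity with compact supports and the $c_j>0$ are small. ∎

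By stability, $(N,d_N,\mathrm{vol})$ is $\mathrm{RCD}(-9(n-1)\Lambda^2,n)$. Distance functions for $g'$ converge weakly in $W^{1,2}_{\rm loc}$ as $\zeta\to0$, so Laplacian comparison also passes to the limit. For a closed set $E$ we get, weakly on $N\setminus E$,
$$\Delta\, d_N(\cdot,E)\le(n-1)\Big(3\Lambda+\frac1{d_N(\cdot,E)}\Big).\tag{2}$$

Let $\pi:N\to M$ be the projection, and let $\tau=d_N(\cdot,M)$ be the height. A curve of length $l$ from $z$ to $z'$ inside $\{\tau\le T\}$ satisfies
$$l^2\ge e^{-4\Lambda T}d_M(\pi z,\pi z')^2+(\tau(z)-\tau(z'))^2.\tag{3}$$

Let $A$ be a component of $\Sigma$. The map $(a,t')\mapsto(a,(t'-t)_+)$ on $A\times[0,\infty)$, extended by the identity, is $e^{2\Lambda t}$-Lipschitz. Therefore
$$d_N(x,\pi z)\le e^{2\Lambda\tau(z)}d_N(x,z)\quad\text{if } z\in A\times[0,\infty),\ x\notin A\times(0,\infty).\tag{4}$$

## 3. A rigidity lemma

Let $(C,d)$ be a countable disjoint union of proper geodesic spaces, at infinite distance from each other, with a Radon measure $\mathfrak m$. Let $D$ be the Euclidean product distance on $C\times\mathbb R$.

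**Lemma 6.** Let $(Y,d_Y,\nu)$ be $\mathrm{RCD}(0,n)$, and let $\eta:C\times[0,\infty)\to Y$ be proper, surjective and 1-Lipschitz. Assume that $\nu=\eta_\#(\mathfrak m\otimes dt)$, and that $\tau(\eta(p,t))=t$ for a continuous function $\tau$ on $Y$. Assume also that
$$d_Y(\eta z,\eta z')\ge\min\{t+t',D(z,z')\}\quad\text{for } z=(p,t),\ z'=(q,t').\tag{5}$$
Then $C$ has a measure-preserving isometric involution $f$ such that
$$d_Y(\eta(p,0),\eta(q,0))=d_f(p,q).$$

*Proof.* Write $a\sim b$ if $\eta(a,0)=\eta(b,0)$. This is a closed equivalence relation. By (5), $\eta$ is a bijective local isometry from $C\times(0,\infty)$ onto $\{\tau>0\}$.

**Step 1: a distance formula.** We claim that
$$d_Y(\eta z,\eta z')=\min\Big\{D(z,z'),\ \inf_{a\sim b}\big[D(z,(a,0))+D((b,0),z')\big]\Big\}.\tag{6}$$
The inequality $\le$ is clear.

Along a geodesic of $Y$, the function $\tau$ is affine on every interval on which it is positive. Its zero set is therefore connected or empty. Since $\nu\{\tau=0\}=0$, (F3) gives a dense set of pairs $z,z'$ whose images are joined by a geodesic with $\tau>0$ at all rational times.

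Such a geodesic meets $\{\tau=0\}$ at most once. Its one or two pieces lift to curves of the same length, and these extend to their endpoints by completeness. This proves $\ge$ for a dense set of pairs, and (6) follows by continuity.

**Step 2: the involution.** This step is as in [YZ, HY]. If $p\sim q$ and $p\ne q$, then (5) shows that short vertical segments over $p$ and $q$ together form a geodesic. By (F2), an equivalence class has at most two points. Define $f$ so that the class of $p$ is $\{p,fp\}$.

Properness of $\eta$ gives:

$(*)$ If $p_j\to p$, then $(fp_j)$ is precompact and accumulates only in $\{p,fp\}$.

In particular, $f$ is continuous at its fixed points.

**Step 3: continuity at the other points.** Let $q=fp\ne p$, and fix $R$ with $0<4R<d(p,q)$. The set
$$G=\{a: a\sim b\text{ for some }b\in\bar B_R(q)\}$$
is closed and contains $p$. By $(*)$ there is $\delta\in(0,R/10)$ with
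$$f(G\cap B_{2\delta}(p))\subset B_{R/2}(q).$$

Suppose that $p'\in B_\delta(p)\setminus G$. Let $a\in G$ be nearest to $p'$, and put $b=fa$ and $e=d(a,p')\in(0,\delta)$. For $0\le t\le\delta$, go vertically from $\eta(b,\delta)$ to $\eta(b,0)=\eta(a,0)$. Then follow the image of a product geodesic to $\eta(p',t)$. This path has length
$$\delta+\sqrt{e^2+t^2}<3\delta .$$

It is minimizing by (6). Indeed, $d(b,p')>3\delta$, so the first term in (6) is larger. A competitor through $b'\sim a'$ of length less than $3\delta$ has $b'\in\bar B_R(q)$. Then $a'\in G$, and its length is at least $\delta+\sqrt{e^2+t^2}$.

The paths for $t=0$ and $t=\delta$ branch, contradicting (F2). Thus $B_\delta(p)\subset G$, and $(*)$ gives continuity at $p$.

**Step 4: $f$ is an isometry.** A non-fixed point $p$ has a neighbourhood containing no two distinct equivalent points. By (6), $\eta(\cdot,0)$ preserves distances on a smaller neighbourhood. The same holds at $fp$. By continuity, $f$ preserves distances near $p$.

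Now take a geodesic in $C$ from $p$ to $q$. If it contains no fixed point, $f$ preserves its length. Otherwise let $a$ and $b$ be its first and last fixed points. Then
$$d(fp,fq)\le d(fp,a)+d(a,b)+d(b,fq)\le d(p,q).$$
So $f$ is a 1-Lipschitz involution, and hence an isometry.

Formula (6) now reads
$$d_Y(\eta(p,t),\eta(q,t'))=\min\{D((p,t),(q,t')),\ D((p,t),(fq,-t'))\}.$$
This gives the asserted distance. It also identifies $Y$ with the quotient of $C\times\mathbb R$ by $(a,t)\mapsto(fa,-t)$.

**Step 5: $f$ preserves $\mathfrak m$.** This is trivial on the fixed set. Near a non-fixed point $p$, Step 4 identifies a ball in $Y$ with a ball about $(p,0)$ in $C\times\mathbb R$. There $\nu$ equals $\mathfrak m\otimes dt$ for $t>0$ and $(f_\#\mathfrak m)\otimes dt$ for $t<0$.

Fix a small $T>0$ and a compact set $E\subset B_T(p)$. For $0<h<T$ put $\theta=T/(T+h)$. At time $\theta$, every geodesic from $(p,T)$ to $E\times[-h,0]$ lies in $E^h\times[0,h]$, where $E^h$ is the closed $h$-neighbourhood of $E$. By (F3),
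$$\theta^n\,h\,\mathfrak m(fE)\le h\,\mathfrak m(E^h).$$
Letting $h\to0$ gives $\mathfrak m(fE)\le\mathfrak m(E)$. Thus $f_\#\mathfrak m\le\mathfrak m$, and equality follows because $f$ is an involution. ∎

## 4. Proof of Theorem 2

**Proposition 7.** Let $M_i\in\mathcal M(n,\Lambda_i)$ and $o_i\in\Sigma_i$, with $\Lambda_i\to0$ and $r_i\to0$. After passing to a subsequence, there are constants $v_i>0$ and a disjoint union $(C,d,\mathfrak m)$ of pointed limits of $(\Sigma_i,d_{\Sigma_i},\sigma_i/v_i)$ with the following properties.

1. The measure $\mathfrak m$ has full support, and every sequence $p_i\in\Sigma_i$ with $d_{M_i}(o_i,p_i)$ bounded subconverges to a point of $C$.
2. There is a measure-preserving isometric involution $f$ of $C$ such that, whenever $p_i\to p$ and $q_i\to q$,
$$d_{\Sigma_i}(p_i,q_i)\to d(p,q),\qquad d_{M_i}(p_i,q_i)\to d_f(p,q).$$

*Proof.* Let $N_i$ be the extensions, and put $v_i=\mathrm{vol}\,B_1^{N_i}(o_i)$. By (F1), we may assume that $(N_i,\mathrm{vol}/v_i,o_i)$ converges to an $\mathrm{RCD}(0,n)$ space $(Y,\nu)$. We may also assume that the heights converge to a 1-Lipschitz function $\tau$.

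If $d_{\Sigma_i}(p,q)\ge4$, then $(p,1)$ and $(q,1)$ are at distance at least $2$ in $N_i$. By Bishop–Gromov, $\Sigma_i\cap B_R^{N_i}(o_i)$ is therefore covered by a number of intrinsic balls of radius $4$ that is bounded independently of $i$.

Choose the centres of such balls for $R=1,2,\dots$. Pass to a diagonal subsequence along which all their mutual intrinsic distances converge in $[0,\infty]$. Keep one sequence of centres from each class at finite limiting distance. These are the base points.

For a base point $p$, the set $B_1^{\Sigma_i}(p)\times[0,2]$ contains a ball of radius $1/2$ in $N_i$, and it stays at bounded distance from $o_i$. Its volume is comparable to $\sigma_i(B_1^{\Sigma_i}(p))$. Hence $\sigma_i(B_1^{\Sigma_i}(p))/v_i$ is bounded above and away from zero. Pointed limits therefore exist along a subsequence, with measures of full support. Their union $C$ satisfies assertion 1.

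The inclusions $\Sigma_i\times[0,\infty)\to N_i$ are 1-Lipschitz for the product metric, so they subconverge to a map $\eta$. By assertion 1 and $r_i\to0$, this map is proper and surjective.

A geodesic from $(p_i,t)$ to $(q_i,t')$ that meets $M_i$ has length at least $t+t'$. One that avoids $M_i$ stays at bounded heights, where $\phi_i\to1$ uniformly. This gives (5).

The Heintze–Karcher comparison gives, for large $i$,
$$\mathrm{vol}(M_i\cap B_R^{N_i}(o_i))\le r_i\,e^{(n-1)\Lambda_ir_i}\,\sigma_i(\Sigma_i\cap B_{R+1}^{N_i}(o_i))=o(v_i).$$
Hence $\nu=\eta_\#(\mathfrak m\otimes dt)$, and Lemma 6 applies. Finally, (3) shows that $d_{M_i}-d_{N_i}\to0$ uniformly on bounded subsets of $M_i$. ∎

*Proof of Theorem 2.* Suppose that the statement fails for $L=i$, for every $i$. Rescale the counterexamples $M_i$ so that $s=1$. Then $r_i=1/i$ and $\Lambda_i\le1/i$. We construct $F$ for large $i$, and we often omit the index.

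Put $\theta=\varepsilon/7$. Let $Fp$ be any point $q\in\Sigma$ with
$$d_M(p,q)\le\theta,\qquad d_\Sigma(p,q)\ge2\theta .$$
If there is no such point, let $Fp=p$.

In any limit given by Proposition 7,
$$p_i\to p\ \text{ and }\ Fp_i\to p'\quad\Longrightarrow\quad d(p',fp)\le2\theta.\tag{7}$$
Indeed, if the first case of the definition occurs infinitely often, then $d_f(p,p')\le\theta<d(p,p')$, and so $d(fp,p')\le\theta$. Otherwise $p'=p$. In that case $d(p,fp)>2\theta$ is impossible, since points converging to $fp$ would then be admissible choices for $Fp_i$.

It follows that, for large $i$, the following hold for all $p,q\in\Sigma$ with $d_M(p,q)\le2$:

* (i) $d_\Sigma(p,F^2p)\le5\theta$;
* (ii) $d_\Sigma(Fp,Fq)\le d_\Sigma(p,q)+5\theta$, provided $d_\Sigma(p,q)\le1$;
* (iii) each of $q$ and $Fq$ is within intrinsic distance $d_M(p,q)+5\theta$ of $\{p,Fp\}$.

To see this, base Proposition 7 at a sequence of violating points. By (7), each inequality holds in the limit with $4\theta$ in place of $5\theta$, a contradiction.

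**Proof of (a), (b), (c).** Part (a) follows from (i) and the definition of $F$. For (b), divide an intrinsic geodesic of length $l$ into $\lceil l\rceil$ equal pieces and sum (ii).

For (c), divide a shortest path in $M$, of length $l=d_M(p,q)$, in the same way. Move the division points by at most $r\le\theta$ onto $\Sigma$. Applying (iii) successively, starting from $q$, gives
$$d_\Sigma(q,\{p,Fp\})\le l+\lceil l\rceil(2r+5\theta)\le(1+\varepsilon)l+1 .$$

**Proof of (d).** For $x,p\in\Sigma$ put
$$k(x,p)=\frac{(1-d_M(x,p))_+}{\int_\Sigma(1-d_M(y,p))_+\,d\sigma(y)},\qquad \omega_x=k(x,\cdot)\,\sigma .$$
By Tonelli's theorem, $\int_\Sigma\omega_x(E)\,d\sigma(x)=\sigma(E)$ for every Borel set $E$.

Write $E'=\{q:d_\Sigma(q,F(E))<1\}$. We claim that, for large $i$,
$$\omega_x(E)\le\omega_x(E')+\varepsilon\quad\text{for all } x \text{ and } E.\tag{8}$$

Otherwise take violating $x_i$ and $E_i$, and apply Proposition 7 with $o_i=x_i$. Discarding the part of $E_i$ where $k(x_i,\cdot)=0$, we may assume that $E_i$ converges to a compact set $E_\infty\subset C$.

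The measures $\omega_{x_i}$ converge weakly to a finite measure $\omega$, given by the same formula with $d_f$ and $\mathfrak m$. In particular, $\omega$ is $f$-invariant.

Let $U$ be the open $\frac12$-neighbourhood of $f(E_\infty)$. By (7), any sequence converging to a point of $U$ eventually lies in $E_i'$. Thus
$$\limsup\omega_{x_i}(E_i)\le\omega(E_\infty)=\omega(fE_\infty)\le\omega(U)\le\liminf\omega_{x_i}(E_i'),$$
a contradiction. This proves (8).

Since $\omega_x(E)=0$ unless $d_M(x,E)<1$, integrating (8) over those $x$ gives (d). ∎

## 5. Proof of Theorem 1

By (1), $M_i\in\mathcal M(n,\Lambda_i)$ with $\Lambda_ir_i\to0$. Choose $\varepsilon_i\to0$ so slowly that Theorem 2 applies for large $i$ and $s_i=L(n,\varepsilon_i)r_i\to0$. Let $F_i$ be the resulting maps, and put $o_i'=F_io_i$. Balls in this section are intrinsic balls in $\Sigma_i$.

Apply (d) to $B_{1/2}(o_i')$. Using (a)–(c), we obtain for large $i$
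$$\sigma_i(B_{1/2}(o_i'))\le\sigma_i(B_1(o_i))+\varepsilon_i\big[\sigma_i(B_1(o_i))+\sigma_i(B_1(o_i'))\big].$$
The same holds with $o_i$ and $o_i'$ interchanged. By Bishop–Gromov on $\Sigma_i$, the two unit balls have comparable volumes.

Hence $(\Sigma_i,\bar\sigma_i)$ subconverges at both base points. We may assume that $d_{\Sigma_i}(o_i,o_i')$ is bounded or tends to infinity. In the first case let $C$ be the common limit. In the second let $C$ be the disjoint union of the two limits. Each component of $C$ is $\mathrm{RCD}(K,n-1)$. By (c), boundary points at bounded $d_{M_i}$-distance from $o_i$ are at bounded intrinsic distance from $\{o_i,o_i'\}$. This proves assertion 1.

By (a), (b) and the Arzelà–Ascoli argument, $F_i$ subconverges, uniformly on bounded sets, to a 1-Lipschitz involution $f$ of $C$. So $f$ is an isometry. By (a),
$$d_{M_i}(p,q)\le\min\{d_{\Sigma_i}(p,q),d_{\Sigma_i}(F_ip,q)\}+s_i .$$
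Together with (c), this shows that $d_{M_i}$ converges to $d_f$. Since $\Sigma_i$ is $r_i$-dense in $M_i$, the spaces $(M_i,\bar\sigma_i,o_i)$ converge to $(C/f,\mathfrak m_X)$.

Let $Q\subset C$ be compact and let $\delta>0$. In a space realizing the convergence of the boundaries, let $E_i$ be the part of $\Sigma_i$ within distance $\delta$ of $Q$. For large $i$, the first set on the right of (d) lies within $2\delta$ of $f(Q)$. By (c), the second set stays at bounded intrinsic distance from $\{o_i,o_i'\}$, so its $\bar\sigma_i$-measure is bounded.

Letting $i\to\infty$ and then $\delta\to0$ gives $\mathfrak m(Q)\le\mathfrak m(fQ)$. Since $f$ is an involution, $f_\#\mathfrak m=\mathfrak m$. This proves assertion 2.

If $C$ has two components, $f$ interchanges them, and $X$ is one of them with twice its measure. If $C$ is connected, (F4) applies. In both cases $X$ is $\mathrm{RCD}(K,n-1)$.

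In the noncollapsed case, $\mathfrak m$ is a multiple of $\mathcal H^{n-1}$ by (F5). If $f$ is the identity we are done. Otherwise its fixed set is $\mathcal H^{n-1}$-null, and so is the image of that set in $X$. Off the fixed set, the quotient map is a two-sheeted local isometry. Hence $\mathfrak m_X$ is a multiple of $\mathcal H^{n-1}$. ∎

## 6. Proof of Theorem 3

Scale so that $\Lambda=1$, and suppose that $\Sigma$ has at least three components. All distances are taken in $N$ unless marked otherwise.

For a component $A$, let $b_A$ be the signed distance to $A$, negative on $A\times(0,\infty)$. On $\{b_A>-T\}$, the function $T+b_A$ is the distance to $A\times[T,\infty)$. Letting $T\to\infty$ in (2) gives $\Delta b_A\le3n$ on $N$.

Fix $A$. Since $M$ is connected, some point of $M$ is equidistant from $A$ and $\Sigma\setminus A$. This point is within $r$ of $A$ and of another component $B$. Put
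$$u=b_A+b_B,\qquad S=\{y\in M:u(y)\le2r\},\qquad \ell=\tfrac1{20}.$$
Then $u\ge0$ and $\Delta u\le6n$, and $S$ is closed and nonempty. Also, $u$ is nonincreasing along any shortest path to $B$ that starts in $\{b_B\ge0\}$.

We use a barrier of Abresch–Gromoll type [AG], with an extra term depending on the height. Write $d_x=d_N(x,\cdot)$.

**Lemma 8.** Let $x\in N$, $0<s\le1/(200n)$ and $a\ge12ns$. Suppose that $u\ge4as$ on $\{d_x=\ell-s,\ \tau\le3s\}$. Then
$$u(y)\ge\frac as\,(\ell+s-d_x(y))^2\quad\text{for all } y\in M \text{ with } |d_x(y)-\ell|<s .$$

*Proof.* On the bounded annulus $\Omega=\{|d_x-\ell|<s\}$, put
$$v=\frac as\Big[(\ell+s-d_x)^2-\frac{\tau^2}2\Big].$$
The hypothesis and $u\ge0$ give $v\le u$ on $\partial\Omega$.

By (2), $\Delta d_x\le24n$ on $\Omega$. The function $\tau^2$ is $C^{1,1}$, and $\Delta\tau^2\le2$ because $\phi'\le0$. Therefore, weakly,
$$\Delta v\ge\frac as(2-96ns-1)\ge\frac a{2s}\ge6n\ge\Delta u .$$
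The weak maximum principle gives $v\le u$ on $\Omega$. ∎

**Step 1.** *Let $\Gamma\ne A,B$ be a component, and put $u_0=1/(1600n)$. Then $u\ge u_0$ at points of $M$ within $r$ of $\Gamma$, and also on $\Gamma\times[0,\infty)$.*

Let $y\in M$ be within $r$ of $c\in\Gamma$. Take $x=(c,\ell)$, $s=1/(200n)$ and $a=1/2$. A point with $d_x=\ell-s$ lies over $\Gamma$ at height at least $s$, so $u\ge2s=4as$ there. Since $\ell\le d_x(y)\le\ell+s/2$, Lemma 8 gives $u(y)\ge s/8=u_0$.

A shortest path to $B$ from a point of $\Gamma\times[0,\infty)$ meets $\Gamma$. This gives the second assertion.

**Step 2.** *If $u(z)<u_0$, then $d_N(z,S)\le\tau(z)+u(z)$.*

By symmetry, assume $b_A(z)\le b_B(z)$. A shortest path from $z$ to $B$ contains a point $y$ with $b_A(y)=b_B(y)\ge0$. At this point $u(y)<u_0$.

By Step 1, $y$ lies in $M$ and is not within $r$ of any third component. So $b_A(y)=b_B(y)\le r$, and $y\in S$. Finally,
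$$d_N(z,y)\le b_B(z)=u(z)-b_A(z)\le u(z)+\tau(z).$$

**Step 3.** Remove the open cylinders over $A$ and $B$ from $N$. What remains is connected and contains $S$. The function $d_N(\cdot,S)$ is unbounded on it, because there is a third cylinder. Choose a point $x$ in it with $d_N(x,S)=\ell$.

We verify the hypothesis of Lemma 8 with $s=1/(720n)$ and $a=1/60$. Suppose instead that
$$d_x(z)=\ell-s,\qquad t:=\tau(z)\le3s,\qquad u(z)<s/15 .$$
By Step 1, $z$ lies in $M$ or over $A\cup B$. By (4),
$$d_x(\pi z)\le e^{6s}(\ell-s)\le\ell-\tfrac23s .$$
Hence $d_M(\pi z,S)\ge\frac23s$.

By Step 2, some path of length at most $t+u(z)<4s$ joins $z$ to $S$. It stays in $\{\tau\le4s\}$, so (3) gives
$$(t+u(z))^2-t^2\ge\tfrac49e^{-16s}s^2>0.43\,s^2 .$$
But the left side is at most $\frac s{15}(6s+\frac s{15})<0.41\,s^2$. This contradiction verifies the hypothesis.

Now apply Lemma 8 at a point $y\in S$ nearest to $x$. It gives
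$$2r\ge u(y)\ge as=\frac1{43200\,n},$$
which contradicts $r\le10^{-5}/n$. ∎

## 7. Proof of Theorem 4

### (a) The rates in Theorem 1

On $T^2\times[-r,r]$ consider the metric
$$dt^2+e^{2h_+(t/r)}dx^2+e^{2h_-(t/r)}dy^2 .$$
The boundary is flat and the inradius is $r$. The eigenvalues of $r^2\mathrm{Ric}$ are
$$-\sum_\pm\big(h_\pm''+(h_\pm')^2\big)\qquad\text{and}\qquad -h_\pm''-h_\pm'(h_++h_-)' .$$
Fix a small $\kappa>0$ and consider two choices.

* For $h_\pm(u)=\pm\kappa\sin(\pi u/2)$, we have $\mathrm{II}=0$ and $\mathrm{Ric}\ge-O(\kappa)r^{-2}$.
* For $h_\pm(u)=\pm\kappa u-\kappa^2u^2$, all three eigenvalues are $2\kappa^2+O(\kappa^3)>0$, and $|\mathrm{II}|\le2\kappa r^{-1}$.

Changing the level $t$ costs at most $2r$. As $r\to0$, the manifolds therefore converge to a torus with a translation-invariant norm. Its unit ball is the convex hull of the unit ellipses of the levels.

The squared support function of a level ellipse is $e^{-2h_+}\xi_1^2+e^{-2h_-}\xi_2^2$. This is convex in $\sin(\pi u/2)$ in the first case, and convex in $u$ in the second. So the unit ball is the hull of the two ellipses at $u=\pm1$.

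These ellipses are not circles, and they differ by a quarter turn. The boundary of their hull thus contains segments, so geodesics in the limit branch. By (F2), the limit carries no $\mathrm{RCD}(K',N)$ measure. It is also nowhere locally Euclidean, so it is not a quotient of the flat boundary by an involution. For $n>3$, take the product with a flat torus. ∎

### Warped spheres

Parts (b) and (c) use the standard realization of a weight by a small sphere; see Lott [Lo]. Let $P$ be compact, let $b>0$ be a smooth function on $P$, and let $m\ge2$. Give $P\times S^m$ the metric
$$g_P+\delta^2b^2g_{S^m}.\tag{9}$$
Its Ricci tensor has no mixed terms. On $TP$ it equals $\mathrm{Ric}_P-m\,\mathrm{Hess}\,b/b$. On unit vectors tangent to $S^m$ it tends uniformly to $+\infty$ as $\delta\to0$.

### (b) The order $1/n$

We use a weighted neck, in the spirit of Reiser and Tripaldi [RT]. Choose three equally spaced points on a great circle of the unit sphere $S^{k+1}$. The closed unit balls about them are disjoint. Let $P$ be the complement of the three concentric open balls of radius $0.95$.

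Choose a smooth function $\chi$ with $\chi(0.95)=0$, $\chi'>0$ on $[0.95,1)$, and $\chi=1$ on $[1,\infty)$. On each annulus $0.95\le\rho\le1$, replace the metric by $d\rho^2+a(\rho)^2g_{S^k}$ and define a function $V$, where
$$a'=\chi\cos\rho,\quad a(1)=\sin1,\qquad V'=-\tfrac34k(1-\chi),\quad V(1)=0 .$$
Put $V=0$ elsewhere. On the annuli, $0.8\le a\le0.85$ and $0\le a'\le\cos\rho<0.6$. The boundary of $P$ is totally geodesic.

The radial eigenvalue of $\mathrm{Ric}_P+\mathrm{Hess}\,V$ is
$$k\Big[\chi'\Big(\frac34-\frac{\cos\rho}a\Big)+\frac{\chi\sin\rho}a\Big]>0 .$$
The tangential eigenvalue is
$$-\frac{a''}a+(k-1)\frac{1-a'^2}{a^2}+\frac{V'a'}a\ \ge\ -\frac{a''}a+\frac{0.64(k-1)-0.39k}{a^2}.$$
Since $a$ does not depend on $k$, we can fix $k$ so that this is positive. Then $\mathrm{Ric}_P+\mathrm{Hess}\,V>0$ on the compact manifold $P$.

Use (9) with $b=e^{-V/m}$. The Ricci tensor on $TP$ is
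$$\mathrm{Ric}_P+\mathrm{Hess}\,V-\tfrac1m\,dV\otimes dV .$$
So $M=P\times S^m$ has $\mathrm{Ric}>0$ for all large $m$ and sufficiently small $\delta$. Its three boundary components are products of round spheres. Moreover $\mathrm{II}\ge-k/m$ and $r\le\pi$.

Thus $M\in\mathcal M(n,\Lambda)$ with $n=k+1+m$ and $\Lambda=k/m$, and $\Lambda r\le2\pi k/n$ for large $n$. Rescale to $\Lambda=1$. In the finitely many remaining dimensions, take any compact manifold with three boundary components, rescale it, and enlarge $c_0$. ∎

### (c) Many boundary components

Put $m=n-3\ge17$ and $\alpha=2.01$, and fix $0<\varepsilon<1$. We first deform a flat half-ball into half of a metric horn. Horns as Ricci limits go back to Cheeger and Colding [CC], and creating a singular point by warping a small sphere is used by Hupp, Naber and Wang [HNW]. We then join two horns, using a slight concavity of the boundary to compensate for the negative curvature of the neck.

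**The horn.** Let $S^2_+$ be the unit hemisphere. On $(0,\infty)\times S^2_+\times S^m$ consider
$$d\rho^2+a(\rho)^2g_{S^2_+}+\delta^2b(\rho)^2g_{S^m}.$$
The boundary is totally geodesic. With $\xi=-\log\rho$, set
$$a=\rho\exp\Big(-\int_0^\xi(p-1)\Big),\qquad b=\exp\Big(-\int_0^\xi q\Big).$$
Here $p$ and $q$ are smooth nondecreasing functions of $\xi$, with $(p,q)=(1,0)$ for $\xi\le0$.

The Ricci eigenvalues $R_1$ on $\partial_\rho$ and $R_2$ on $TS^2_+$ satisfy
$$\rho^2R_1=2\dot p+m\dot q+mq(1-q)-2p(p-1),$$
$$\rho^2R_2=\dot p+(\rho/a)^2-(2p^2-p+mpq).$$

On $0\le\xi\le1$, let $q=p-1$ increase to a small number $\gamma\in(0,1/2)$, and then keep both functions constant. So far $R_1\ge0$ and
$$\rho^2R_2\ge\gamma\,[\,2(\xi-1)_+-2m-5\,].$$
The right side is nonnegative for $\xi\ge m+4$. Hence $R_2\ge-\varepsilon^2$ if $\gamma$ is small enough.

Wait until $(\rho/a)^2\ge2m+7$. Then raise $q$ to $1/2$, and afterwards raise $p$ to $\alpha$. During these steps $R_2\ge0$. Also $R_1\ge0$, because
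$$2\alpha(\alpha-1)<\tfrac{17}4\le\tfrac m4 .$$

We now have $a=\rho$ and $b=1$ for $\rho\ge1$, and $a\le\rho$ everywhere. Near $\rho=0$ we have $a=c_1\rho^\alpha$ and $b=c_2\rho^{1/2}$.

**The neck.** Fix smooth positive even functions $\hat a,\hat b$ on $\mathbb R$ that equal $|x|^\alpha$ and $|x|^{1/2}$ for $|x|\ge1$. For small $h>0$, join two horns using a coordinate $x$ with $\rho=|x|$ for $|x|\ge h$. For $|x|\le2h$ put
$$a=c_1h^\alpha\hat a(x/h),\qquad b=c_2h^{1/2}\hat b(x/h).$$
Call this metric $g$, and write $w=h^\alpha$. Since $\alpha>2$, we have $w=o(h^2)$ as $h\to0$. The constants below are independent of $h$ and $\delta$.

On $|x|\le2h$ we have $a\asymp w$ and $R_2\ge cw^{-2}$. Also $R_1\ge-O(h^{-2})$ for $|x|\le h$, and $R_1\ge0$ elsewhere.

Choose a cutoff $0\le\chi\le1$ that equals $1$ on $[-1,1]$ and is supported in $(-2,2)$. Let $\vartheta$ be the polar angle on $S^2_+$, and put $J=\log(1+\cos\vartheta)$. Then
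$$J\ge0,\qquad |dJ|\le1,\qquad \Delta_{S^2}J=-1 .$$
On the equator, $J=0$ and its outward derivative is $-1$. Set
$$\psi=\varepsilon\,a(x)\chi(x/h)J,\qquad \tilde g=e^{2\psi}g .$$
The boundary has $\widetilde{\mathrm{II}}=-\varepsilon\chi\,\tilde g$, so $|\widetilde{\mathrm{II}}|\le\varepsilon$.

We use the conformal change formula
$$\widetilde{\mathrm{Ric}}=\mathrm{Ric}-(n-2)(\mathrm{Hess}\,\psi-d\psi\otimes d\psi)-\big(\Delta\psi+(n-2)|d\psi|^2\big)g .$$
For unit vectors $e,e'$ tangent to $S^2_+$, direct computation gives
$$\mathrm{Hess}\,\psi(\partial_x,\partial_x)=O(w/h^2),\quad \mathrm{Hess}\,\psi(\partial_x,e)=O(1/h),\quad \mathrm{Hess}\,\psi(e,e')=O(1/w),$$
$$\Delta\psi=-\varepsilon\chi/a+o(1),\qquad |d\psi|^2\le\varepsilon^2+o(1).$$

On $|x|\le h$, the term $\varepsilon/a\asymp h^{-\alpha}$ dominates the negative part of $R_1$. Hence, on all of $|x|\le2h$,
$$\widetilde{\mathrm{Ric}}(\partial_x,\partial_x)\ge-(n-2)\varepsilon^2-o(1),\quad \widetilde{\mathrm{Ric}}(e,e)\ge\tfrac c2w^{-2},\quad \widetilde{\mathrm{Ric}}(\partial_x,e)=O(1/h).$$
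Completing the square, the mixed term costs only $O(w^2/h^2)=o(1)$. There are no mixed terms involving $S^m$. Choosing first $h$ and then $\delta$ small gives
$$\widetilde{\mathrm{Ric}}\ge-n\varepsilon^2\tilde g .$$

**Assembly.** Take $k-1$ copies of
$$(\mathbb R/10\mathbb Z)^2\times[0,3]\times S^m(\delta).$$
Join the top of each copy to the bottom of the next. To do so, replace a unit half-ball at the boundary, times $S^m$, in each of the two copies by a horn, and connect the horns by a neck.

The resulting manifold has $2(k-1)-(k-2)=k$ boundary components. It satisfies $\mathrm{Ric}\ge-n\varepsilon^2$ and $|\mathrm{II}|\le\varepsilon$. Its diameter is at most a constant $D(k)$ independent of $\varepsilon$.

Multiplying distances by $\sqrt n\,\varepsilon$ gives $\mathrm{Ric}\ge-1$, $|\mathrm{II}|\le1$, and diameter at most $\sqrt n\,\varepsilon D(k)$. This is less than $\zeta$ for small $\varepsilon$. ∎
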